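# Removing short cycles from a regular graph by one splice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paredes showed that the short cycles of a regular graph can be removed at small spectral cost, provided they are few and far apart. We give a short, self-contained proof of a stronger statement. We cut each short cycle open and splice all the resulting paths, end to end, into a single edge of the graph. No vertices are added, no bound on the number of short cycles is needed, and the spectral loss for girth $r$ improves from $O(1/r)$ to $192/r^2$.

## 1. Introduction

Graphs are finite and may have loops and parallel edges, which form cycles of length 1 and 2. A loop contributes 2 to the degree and to the diagonal of the adjacency matrix. Throughout, $d\ge 3$ and $r\ge1$ are integers.

For a $d$-regular graph $G$ with adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$, put $\lambda(G)=\max\{\lambda_2,|\lambda_n|\}$. This is the norm of the adjacency matrix on the vectors orthogonal to the all-ones vector $\mathbf 1$. Let $B(v)$ be the subgraph of $G$ induced by the vertices within distance $r$ of $v$. The graph is *bicycle-free at radius $r$* if every $B(v)$ contains at most one cycle.

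### The known result

**Theorem (Paredes [9]).** *Let $G$ be a $d$-regular graph on $n$ vertices that is bicycle-free at radius $r$ and has at most $\tau$ cycles of length at most $r$. Suppose that $\lambda(G)\le\Lambda$, that $\Lambda\ge2\sqrt{d-1}$, and that*
$$r\le \tfrac23\log_{d-1}(n/\tau)-5 .$$
*Then a deterministic polynomial-time algorithm outputs a $d$-regular graph $G'$ with $n+O(\tau(d-1)^{r/2+1})$ vertices, girth at least $r$, and $\lambda(G')\le\Lambda+O(1/r)$.*

The proof in [9] deletes an edge from each short cycle, together with at least $\tau(d-1)^{r/2}$ greedily packed auxiliary edges. It restores regularity by attaching two large trees, whose leaves are assigned in a prescribed order. The spectral analysis uses a lemma of Alon, Ganguly and Srivastava [2] and a lemma of Kahale [7]. I know of no simpler proof in the literature, and the same construction is used in recent work [6, Appendix A.2].

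### What is new

**Theorem 1.** *Let $G$ be a $d$-regular graph that is bicycle-free at radius $r$. A deterministic polynomial-time algorithm, given $G$ and $r$, outputs a $d$-regular graph $G'$ on the same vertex set, with girth at least $r$ and*
$$\lambda(G')\le\max\Big\{2\sqrt{d-1},\ \lambda(G)+\frac{192}{r^2}\Big\}.$$

Under Paredes's hypotheses the right side is at most $\Lambda+192/r^2$, so Theorem 1 contains his theorem. It also drops the hypotheses involving $\tau$ and $n$, and its constant does not depend on $d$.

The proof uses one auxiliary edge. It needs no attached trees, packing argument or leaf assignment, and it quotes no outside lemma. One observation about walks (Lemma 2) gives both the girth and the combinatorial input to the spectral bound. The rest is a three-term recurrence and Cauchy–Schwarz.

### Sources of the ideas

Local exchanges of edges have been used to build graphs of large girth since Erdős and Sachs [5]. That short cycles in a bicycle-free graph are far apart is standard [1, 8].

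The plan of controlling a local modification by showing that a large eigenvalue has little eigenvector mass on the modified vertices comes from [7, 2, 9]. Alon [1] gave an elementary version for new edges with disjoint tree neighbourhoods. Alon and Wei [3] used it to bound the effect of a single edge swap between two graphs of large girth. Our new edges may be numerous and close together, so we use instead the quadratic growth of the mass on one sphere (Lemma 3). The recurrence behind that lemma is classical; Brooks and Lindenstrauss [4] also use sums over spheres to prove delocalization.

## 2. The construction

Call a cycle *short* if its length is less than $r$. If $G$ has no short cycle, output $G$. Otherwise $r\ge2$; let $C_1,\dots,C_t$ be the short cycles. The distance between two edges or two cycles means the least distance between their vertices.

Any two short cycles are at distance at least $r-1$, and in particular are vertex-disjoint. Otherwise a middle vertex $w$ of a shortest path between them would be within $r/2$ of each. Each cycle has diameter at most $r/2$, so $B(w)$ would contain both.

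**Choosing the edges.** Let $X$ be the set of vertices $u$ with $C_1\subseteq B(u)$. For any vertex $v$ of $C_1$, the set $X$ contains $v$ and lies inside $B(v)$. So $X$ is nonempty and spans at most one cycle, hence at most $|X|$ edges. The degrees in $X$ sum to $d|X|>2|X|$, so there is an edge
$$e_0=xy\qquad\text{with } x\in X,\ y\notin X .$$

No short cycle lies in both $B(x)$ and $B(y)$, because $B(y)$ does not contain $C_1$ and $B(x)$ contains no cycle other than $C_1$. Hence each $C_i$ has a vertex $a_i$ at distance at least $r+1$ from $x$ or from $y$. Let $e_i=a_ib_i$ be an edge of $C_i$ at $a_i$. Then:

**(a)** Any two of $e_0,e_1,\dots,e_t$ are at distance at least $r-1$. For $e_0$ and $e_i$ this is the triangle inequality, and for the other pairs it was shown above.

**(b)** The edge $e_0$ lies on no short cycle, since such a cycle would lie in both $B(x)$ and $B(y)$.

**The splice.** Let $H=G-\{e_0,e_1,\dots,e_t\}$. Form $G'$ by adding to $H$ the *new edges*
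$$xa_1,\quad b_1a_2,\quad b_2a_3,\quad\dots,\quad b_{t-1}a_t,\quad b_ty .$$
Every vertex regains the degree it lost, so $G'$ is $d$-regular.

**Running time.** An edge $e$ lies on a short cycle exactly when its ends are at distance at most $r-2$ in $G-e$. The short cycles are disjoint, so they are the components of the subgraph formed by these edges. Thus the whole construction takes polynomially many breadth-first searches.

## 3. The girth

Call the vertices in the list
$$x,\ a_1,\ b_1,\ a_2,\ b_2,\ \dots,\ a_t,\ b_t,\ y$$
*marked*, and let $M$ be the set of them. If $e_i$ is a loop, list $a_i=b_i$ only once. By (a), the entries are distinct. Each new edge joins two consecutive entries.

**Lemma 2.** *Take a walk in $G'$ of length at most $r-2$ between marked vertices, and cut it into pieces at every visit to $M$. Each piece with distinct ends either is a single new edge or joins $a_i$ and $b_i$ for some $i$. In particular, the walk visits every entry of the list that lies between its two ends.*

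*Proof.* Both ends of a new edge are marked, so a piece that is not a single new edge is a walk in $H$. If its ends are distinct, then by (a) they are the two ends of one edge $e_i$. We cannot have $i=0$, since a path from $x$ to $y$ in $H$ of length at most $r-2$ would form a short cycle with $e_0$, contrary to (b). The last assertion follows because each piece moves at most one place along the list. ∎

Suppose $G'$ has a short cycle. Since $H$ has none, the cycle uses a new edge $f$. Split the list into two parts at the gap between the ends of $f$. The rest of the cycle is a walk of length at most $r-2$ from one part to the other that avoids $f$. But no other new edge joins the two parts, and no pair $a_i,b_i$ is split. This contradicts Lemma 2. Hence **$G'$ has girth at least $r$.**

## 4. The eigenvalues

Write $S_j(v)$ for the set of vertices at distance exactly $j$ from $v$.

**Lemma 3.** *Let $k\ge1$, and let $g$ be a real eigenvector of a $d$-regular graph of girth at least $2k+2$, with eigenvalue $\mu$ satisfying $|\mu|\ge2\sqrt{d-1}$. Then for every vertex $v$,*
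$$\sum_{u\in S_k(v)}g(u)^2\ \ge\ \frac{(k+3)^2}{6}\,g(v)^2 .$$

*Proof.* Put $q=d-1$ and $s_j=\sum_{u\in S_j(v)}g(u)$. The ball of radius $k$ about $v$ is a tree. Summing the eigenvalue equation over $S_j(v)$, for $0\le j<k$, therefore gives
$$s_1=\mu s_0,\qquad s_2=\mu s_1-d\,s_0,\qquad s_{j+1}=\mu s_j-q\,s_{j-1}\quad(j\ge2).$$

Let $z_0=(d/q)|s_0|$, and let $z_j=q^{-j/2}|s_j|$ for $j\ge1$. Since $|\mu|\ge2\sqrt q$, we get $z_{j+1}\ge2z_j-z_{j-1}$ for $1\le j<k$. So the increments of $z_0,\dots,z_k$ are nondecreasing.

Also $z_1\ge2|g(v)|$ and $z_0\le\frac32|g(v)|$. Every increment is therefore at least $\frac12|g(v)|$, and $z_k\ge\frac{k+3}2|g(v)|$. As $|S_k(v)|=dq^{k-1}$, Cauchy–Schwarz gives
$$\sum_{u\in S_k(v)}g(u)^2\ \ge\ \frac{s_k^2}{dq^{k-1}}\ =\ \frac qd\,z_k^2\ \ge\ \frac23\cdot\frac{(k+3)^2}{4}\,g(v)^2 .\qquad∎$$

*Proof of Theorem 1.* Only the spectral bound remains. Let $A$ and $A'$ be the adjacency matrices of $G$ and $G'$. Let $g\perp\mathbf 1$ be a real unit eigenvector of $A'$ whose eigenvalue $\mu$ has $|\mu|=\lambda(G')$. We may assume $|\mu|\ge2\sqrt{d-1}$. We claim that
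$$\sum_{v\in M}g(v)^2\le\frac{48}{r^2}.\tag{1}$$

This is trivial for $r\le3$. For $r\ge4$, put $k=\lfloor r/2\rfloor-1\ge1$ and take spheres in $G'$.

Every sphere $S_k(u)$ contains at most two marked vertices. Suppose it contains three, and take them in list order. Walk from the first to $u$ and then to the third, along shortest paths. This walk has length $2k\le r-2$, so by Lemma 2 it visits the second. That is impossible, because all its interior vertices are at distance less than $k$ from $u$.

The girth of $G'$ is at least $r\ge2k+2$, so we may sum Lemma 3 over $v\in M$:
$$\frac{(k+3)^2}{6}\sum_{v\in M}g(v)^2\ \le\ \sum_{v\in M}\sum_{u\in S_k(v)}g(u)^2\ =\ \sum_u|S_k(u)\cap M|\,g(u)^2\ \le\ 2 .$$
Since $k+3\ge r/2$, this proves (1).

Finally, let $F$ consist of the deleted edges and the new edges. All their ends are marked. Each marked vertex occurs as an end twice, or four times if a loop was deleted there. Hence
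$$|g^{\mathsf T}(A'-A)g|\ \le\ \sum_{uv\in F}2|g(u)g(v)|\ \le\ \sum_{uv\in F}\big(g(u)^2+g(v)^2\big)\ \le\ 4\sum_{v\in M}g(v)^2\ \le\ \frac{192}{r^2}.$$
Because $g\perp\mathbf 1$, we have $|g^{\mathsf T}Ag|\le\lambda(G)$. Therefore
$$\lambda(G')=|g^{\mathsf T}A'g|\le\lambda(G)+\frac{192}{r^2}.\qquad∎$$
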